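\documentclass[12pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Li}{\mathsf{Li}}
\newcommand{\Kim}{\mathsf{Kim}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\ACGS}{\mathsf{ACGS}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
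\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Roman{mainlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Comparison of virtual structure sheaves]{Comparison of virtual structure sheaves for stable maps to pairs and to degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Marcus and Wise proved that four moduli spaces of stable maps to a smooth pair or a double point degeneration have the same virtual cycle: the spaces of J.~Li, of Kim, of Abramovich--Fantechi, and of Gross--Siebert and Abramovich--Chen. We determine what becomes of their theorem in integral $K$-theory, in every genus. The virtual structure sheaves of the last three spaces agree. That of Li's space differs from them by an explicit sum over boundary strata. The sum vanishes for a fiber of a degeneration, but not for a pair: relative to a plane conic, there is a quantum $K$-invariant equal to $1$ in Li's theory and to $3$ in the others. Our formula holds for any family of targets with double crossings, including expansions of normal crossings pairs.
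\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fundamental cycle does not notice a proper birational modification. This is the underlying reason why the many compactifications of the space of curves tangent to a divisor all lead to the same Gromov--Witten invariants. A structure sheaf is more discerning: the Euler characteristic of a nodal curve is not that of its normalization. Once virtual cycles are replaced by virtual structure sheaves, as they are in quantum $K$-theory \cite{Lee}, the choice of compactification may therefore matter.

There are four standard choices for a smooth pair or a double point degeneration. J.~Li \cite{Li1,Li2} uses predeformable maps to expansions of the target. Kim \cite{Kim} enriches these maps with logarithmic structures, and Abramovich and Fantechi \cite{AF} enrich them with orbifold structures. Gross and Siebert \cite{GS} and Abramovich and Chen \cite{Chen,AC} use logarithmic maps to the unexpanded target. We denote the spaces of stable objects by $\Li$, $\Kim$, $\AF$ and $\ACGS$. Abramovich, Marcus and Wise \cite[Theorem~1.1]{AMW} showed that the natural maps
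\[
\Psi:\AF\to\Li,\qquad \Theta:\Kim\to\Li,\qquad \Upsilon:\Kim\to\ACGS
\]
preserve virtual classes in rational Chow groups.

Comparisons of cycles have since been extended to logarithmic modifications of the target \cite{AW}, to expansions of normal crossings pairs \cite{Ra,MR}, and to root stacks \cite{ACW,TY,BNR}. In $K$-theory, the closest work to ours is that of Chou, Herr and Lee \cite{CHL}. Using Qu's virtual pullbacks \cite{Qu}, they proved that logarithmic virtual structure sheaves are preserved by logarithmic blowups and root constructions. Their results concern saturated logarithmic structures. They do not reach Li's space, whose natural logarithmic structure is not saturated \cite[Section~6]{GS}.

Here we compare all four virtual structure sheaves. Let $X/V$ be either a smooth projective pair $(X,D)$, with $V$ a point, or a projective acceptable degeneration over a smooth base $V$ (section~\ref{sec:deg}). Fix the genus, the curve class $\beta$, the markings and their contact orders, and the twisting choice on which $\AF$ depends. All identities below hold in the Grothendieck group $G_0$ of coherent sheaves, with integer coefficients.

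\begin{theorem}\label{thm:main}
The map $\Psi$ factors through a map $\Xi$, which is an isomorphism for the minimal twisting choice:
\[
\xymatrix{
\AF\ar[r]^{\Xi}\ar[dr]_{\Psi}&\Kim\ar[d]^{\Theta}\ar[r]^-{\Upsilon}&\ACGS\\
&\Li .
}
\]
The virtual structure sheaves satisfy
\begin{gather}
\Xi_*\Ovir_{\AF}=\Ovir_{\Kim},\qquad\qquad \Upsilon_*\Ovir_{\Kim}=\Ovir_{\ACGS},\label{eq:agree}\\
\Psi_*\Ovir_{\AF}=\Theta_*\Ovir_{\Kim}=\Ovir_{\Li}+\sum_{k\geq1}\iota_{k*}\bigl(\cG_k\otimes\Ovir_{\Li_k}\bigr).\label{eq:main}
\end{gather}
Here $\iota_k:\Li_k\to\Li$ is the boundary stratum of virtual codimension $k$, and $\cG_k$ is the vector bundle described in section~\ref{sec:corr}. Conversely, if $\iota_k^\nu:\Li_k^\nu\to\Li$ denotes the virtual normalization of $\Li_k$, so that $\Li_0^\nu=\Kim$, then
\begin{equation}\label{eq:inverse}
\Ovir_{\Li}=\sum_{k\geq0}(-1)^k\,\iota^\nu_{k*}\bigl(\cG_k\otimes\Ovir_{\Li_k^\nu}\bigr).
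\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
The primary and descendant quantum $K$-invariants defined by $\AF$, $\Kim$ and $\ACGS$ are equal.
\end{corollary}

The correction terms in \eqref{eq:main} have positive virtual codimension, which is why they leave no trace in \cite{AMW}. Theorems~\ref{thm:pairs} and~\ref{thm:deg} show that they change the invariants of pairs and do not change those of degenerate fibers. Theorem~\ref{thm:general} extends \eqref{eq:main} to other targets, and Proposition~\ref{prop:derived} lifts \eqref{eq:agree} to the derived category.

Several ingredients are borrowed. The reduction to a universal target is the method of \cite{ACW,AMW}. The local equations of Li's space go back to \cite{HM} for admissible covers and to \cite{Li2,GV} in general. That logarithmic or orbifold structures normalize these equations is the theme of \cite{Mo,ACV,Kim}; see \cite[Section~6]{CGKT} for an example comparing logarithmic and relative maps. Our description of the normalization by monomials is the familiar one for cyclic covers \cite[Section~3]{EV}. The statement about $\Upsilon$ follows from a theorem of \cite{CHL} once a map of universal stacks is shown to be proper, a hypothesis whose importance was pointed out in \cite{HW}. The main new points are the formulas \eqref{eq:main} and \eqref{eq:inverse}, the extension of \eqref{eq:main} to other targets, and the consequences for invariants.

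All stacks are quasi-separated and locally of finite type over $\bC$. We put $\sA=[\bA^1/\mathbb{G}_m]$, and we call a line bundle with a section, that is, a map to $\sA$, a \emph{generalized divisor}.

\subsection{The correction terms}\label{sec:corr}

An expansion of $X/V$ is a chain of varieties glued along \emph{singular divisors}. A point of $\Li_k$ is a point of $\Li$ together with a choice of $k$ singular divisors of its target. In families, these divisors and the nodes of the curve lying over them are not allowed to be smoothed. The precise definition is in section~\ref{sec:univ}.

Let $\rho$ be one of the chosen divisors, and let $m_1,\dots,m_s$ be the contact orders at the nodes over $\rho$. Write $\bL_i$ for the tensor product of the two cotangent lines at the $i$-th node. Write $\bL_\rho$ for the line dual to the first order smoothings of $\rho$. Set
\begin{equation}\label{eq:G}
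\cG_\rho=\bigoplus_{0\leq a_i<m_i}\ \ \bigoplus_{1\leq n\leq\sum a_i/m_i}\bL_1^{a_1}\otimes\dots\otimes\bL_s^{a_s}\otimes\bL_\rho^{-n},
\qquad \cG_k=\bigotimes_\rho\cG_\rho ,
\end{equation}
where $a_1,\dots,a_s$ and $n$ are integers. This does not depend on the numbering of the nodes, so $\cG_k$ is a vector bundle on $\Li_k$. Note that $\cG_\rho\neq0$ exactly when at least two of the $m_i$ exceed~$1$.

\subsection{Quantum $K$-invariants of smooth pairs}

\begin{theorem}\label{thm:pairs}
Let $(X,D)$ be a smooth projective pair.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is nef and $\beta\cdot D\leq3$, then $\Theta$ is an isomorphism and the four theories have the same quantum $K$-invariants, in every genus.
\item This fails for $\beta\cdot D=4$. Let $D\subset\bP^2$ be a smooth conic. Consider maps of genus $0$ and degree $2$, with one marking of contact order $4$ and one of contact order $0$, and let $\ev$ be evaluation at the second marking. Then
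\[
\chi\bigl(K,\ \Ovir_K\otimes\ev^*[\cO_{\mathrm{pt}}]\bigr)=
\begin{cases}
3&\text{for }K=\AF,\ \Kim,\ \ACGS,\\
1&\text{for }K=\Li.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Quantum $K$-invariants of acceptable degenerations}\label{sec:deg}

In the terminology of \cite{AMW}, an \emph{acceptable degeneration} is a flat family $X\to V$ with a map $V\to\sA$ and a smooth $V$-morphism $X\to\sA^2\times_\sA V$, where $\sA^2\to\sA$ is multiplication. This notion is stable under base change. In particular, the singular fiber of a double point degeneration is an acceptable degeneration over a point.

\begin{theorem}\label{thm:deg}
For a projective acceptable degeneration over a point,
\[
\Psi_*\Ovir_{\AF}=\Theta_*\Ovir_{\Kim}=\Ovir_{\Li}.
\]
Hence the four theories have the same quantum $K$-invariants.
\end{theorem}

\subsection{Other targets}\label{sec:other}

The proof of \eqref{eq:main} uses only the local form of the target.

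\begin{definition}\label{def:family}
Let $B$ be a smooth algebraic stack, with the logarithmic structure of a normal crossings boundary divisor. A \emph{family of expanded targets} over $B$ is a sequence of logarithmic algebraic stacks $W\to\sW\to B$, with affine stabilizers, in which $W\to\sW$ is strict, smooth and representable. We require that, smooth locally on $B$ and \'etale locally on $\sW$, the stack $\sW$ be strict and \'etale over one of the following:
\begin{enumerate}[label=(\alph*)]
\item $B\times\sA$, with coordinate $u$;
\item $B\times_\sA\sA^2$, with coordinates $u,v$ and equation $uv=t$, where $t$ is a monomial in local equations for the branches of the boundary of $B$.
\end{enumerate}
The \emph{distinguished divisor} is the locus $u=0$ in (a), the \emph{double locus} is the locus $u=v=0$ in (b), and the \emph{special locus} is their union.
\end{definition}

Li's expansions are an example. So are the expansions of normal crossings pairs and degenerations of \cite{Ra,MR}, once the base is subdivided so as to be smooth and the strata of codimension at least two in the fibers are deleted. Predeformable maps avoid those strata.

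\begin{theorem}\label{thm:general}
Let $W/B$ be a family of expanded targets, and let $\Li$ be any finite type open substack of the stack of predeformable maps to its fibers. Let $\Kim$ and $\AF$ be the stacks of logarithmic and of twisted maps lying over $\Li$, with order of twisting divisible by all nonzero contact orders. Then $\Psi=\Theta\circ\Xi$ for a proper map $\Xi$ with $\Xi_*\Ovir_{\AF}=\Ovir_{\Kim}$, and \eqref{eq:main} holds with the bundles $\cG_k$ given by \eqref{eq:Ggen}.
\end{theorem}

In this generality we make no assertion about $\ACGS$, since an arbitrary family need not contain enough expansions. When $\Kim$ is a logarithmic modification of $\ACGS$ with the induced obstruction theory, as the spaces of \cite{Ra} are, the remaining comparison is \cite[Proposition~2.5]{CHL}.

\subsection{Virtual pullbacks and pushforwards}\label{sec:tools}

We use two general results.
\begin{enumerate}[label=(K\arabic*)]
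\item\label{K1} Let $f:M\to N$ be a morphism of Deligne--Mumford type between finite type stacks, with a perfect relative obstruction theory. There are virtual pullbacks $f^!:G_0(N')\to G_0(M\times_NN')$ for all finite type $N'\to N$. They commute with tensoring by vector bundles, with flat pullback, and with pushforward along proper morphisms of Deligne--Mumford type. They are functorial for compatible obstruction theories. See \cite[Section~2, especially Propositions~2.4 and~2.11]{Qu}.
\item\label{K2} If $q:N'\to N$ is a proper birational morphism of Deligne--Mumford type between logarithmically smooth, fine and saturated stacks, then $Rq_*\cO_{N'}=\cO_N$ \cite[Proposition~2.3]{CHL}.
\end{enumerate}
When $N$ is not quasi-compact, we apply \ref{K1} to a quasi-compact open substack containing the image of $M$.

\section{Method of proof}

We reduce the theorems to two lemmas about spaces of maps to a universal target. The first describes the spaces locally and is proved in section~\ref{sec:spaces}. The second computes the direct images of their structure sheaves and is proved in section~\ref{sec:maps}. The example of Theorem~\ref{thm:pairs}~(ii) is worked out in section~\ref{sec:example}.

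\subsection{Universal targets}\label{sec:univ}

Let $\sX\to\sV$ be $\sA\to\Spec\bC$ in the case of pairs and $\sA^2\to\sA$ in the case of degenerations. Let $\sW\to B$ be the universal expansion of $\sX/\sV$ \cite{ACFW}. It has the form required in Definition~\ref{def:family}. The branches $b_\rho=0$ of the boundary of $B$ at a point correspond to the singular divisors $\rho$ of the expansion, and the equation of $\sW$ along $\rho$ is $uv=b_\rho$. For degenerations, the map $B\to\sV$ is given by $\prod b_\rho$. We refer to these two families as the \emph{standard} ones.

Write $\fL$, $\fK$, $\fF$ for the stacks of predeformable, logarithmic, and twisted maps from prestable curves to the fibers of $\sW/B$. Their definitions are recalled in section~\ref{sec:spaces}. There are forgetful maps $\theta:\fK\to\fL$ and $\psi:\fF\to\fL$. Write $\fA$ for the stack of basic logarithmic maps to $\sX/\sV$. We take the following facts from \cite[Sections~2.2, 3 and~4]{AMW}.
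\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} Let $K$ be one of $\Li,\Kim,\AF,\ACGS$ and let $\fU$ be the corresponding one of $\fL,\fK,\fF,\fA$. Then $K$ is a Deligne--Mumford stack, proper over $V$, and $\fU$ is algebraic. The map $g:K\to\fU\times_\sV V$ has the perfect relative obstruction theory $(R\pi_*f^*T^{\log}_{X/V})^\vee$, where $\pi$ is the universal curve and $f$ is its map to $X$.
\item\label{U2} The maps $\Theta$ and $\Psi$ are the base changes of $\theta$ and $\psi$ along $\Li\to\fL$. There are an \'etale map $\fK^*\to\fK$ and a map $\upsilon:\fK^*\to\fA$ of Deligne--Mumford type, such that $\Upsilon$ is the base change of $\upsilon$ along $\ACGS\to\fA$. These base changes respect the obstruction theories in \ref{U1}.
\item\label{U3} The stacks $\fK$ and $\fA$ are logarithmically smooth, and $\fK$ is smooth. Call a map \emph{totally nondegenerate} if its source and target are smooth and the preimage of the distinguished divisor is finite. Such maps form a dense open substack of each of $\fL,\fK,\fK^*,\fF,\fA$, and $\theta,\psi,\upsilon$ identify these open substacks.
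\end{enumerate}

Let $h:V\to\sV$ be the structure map. It is a representable map of smooth stacks, so it has a Gysin pullback $h^!$. Each $\fU$ is reduced, by \ref{U3} and Lemma~\ref{lem:spaces} below, and the preimage in it of the open point of $\sV$ is dense. Hence $\fU$ is flat over $\sV$. The virtual structure sheaf is
\begin{equation}\label{eq:Ovir}
\Ovir_K=g^![\cO_{\fU\times_\sV V}]=g^!h^![\cO_\fU].
\end{equation}
In the setting of Theorem~\ref{thm:general}, the map $g:\Li\to\fL$ has the obstruction theory $(R\pi_*f^*T_{W/\sW})^\vee$. There we have $\Kim=\Li\times_\fL\fK$ and $\AF=\Li\times_\fL\fF$, and we use \eqref{eq:Ovir} with $h^!$ omitted.

\begin{remark}
The four virtual classes were first constructed relative to other bases. It is shown in \cite[Section~2.2]{AMW} that they agree with the cycles analogous to \eqref{eq:Ovir}, and we take \eqref{eq:Ovir} as the definition. Theorem~\ref{thm:pairs}~(ii) does not depend on this choice. The moduli spaces there are reduced and of the expected dimension, and their virtual structure sheaves are their structure sheaves.
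\end{remark}

We now define the strata, for any family of expanded targets. Let $B_k$ be the stack of points of $B$ together with a set $I$ of $k$ branches of the boundary through the point. It is finite and unramified over $B$. Put
\[
\fL_k=(\fL\times_BB_k)_{\mathrm{red}},
\]
and let $\fL_k^\nu$ be its normalization. The stacks $\Li_k$ and $\Li_k^\nu$ are their base changes to $\Li$, with virtual structure sheaves $g^!h^![\cO_{\fL_k}]$ and $g^!h^![\cO_{\fL^\nu_k}]$. We write $\iota_k$ and $\iota_k^\nu$ for the maps to $\fL$ as well as to $\Li$.

At a point of $\fL$, let $R$ be the set of branches of the boundary of $B$. Let $E$ be the set of \emph{distinguished} nodes, those mapping to the double locus. Each $e\in E$ has a contact order $m_e\geq1$. Near the image of $e$ the target has equation $uv=b^{t_e}=\prod_\rho b_\rho^{t_{e\rho}}$, for some nonzero $t_e\in\bN^R$. For $I\subset R$, let $E_I$ be the set of $e$ with $t_{e\rho}>0$ for some $\rho\in I$.

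We will see that the nodes in $E_I$ persist along $\fL_k$. Thus, locally on $\fL_k$, we have the conormal lines $\bL_\rho$ of the branches $\rho\in I$ and the products $\bL_e$ of the cotangent lines at the nodes $e\in E_I$. Define
\begin{equation}\label{eq:Ggen}
\cG_k=\bigoplus_{a,n}\ \bigotimes_{e\in E_I}\bL_e^{a_e}\otimes\bigotimes_{\rho\in I}\bL_\rho^{-n_\rho},
\qquad 0\leq a_e<m_e,\quad 1\leq n_\rho\leq\sum_{e\in E_I}\frac{a_et_{e\rho}}{m_e}.
\end{equation}
This expression involves no labelling of branches or nodes, so it defines a vector bundle on $\fL_k$. We have $\cG_0=\cO$, and for the standard families we recover \eqref{eq:G}.

\subsection{Comparison of virtual structure sheaves}

To a point of $\fL$ we attach the monoid
\[
P=\Bigl\langle\, b_\rho\ (\rho\in R),\ z_e\ (e\in E)\ \Bigm|\ m_ez_e=\sum_\rho t_{e\rho}b_\rho\,\Bigr\rangle .
\]
We use the same letters for the generators of $P$ and for the corresponding monomials in $\bC[P]$. For any fine monoid $P$, put $\sA_P=[\Spec\bC[P]/\Spec\bC[P^\gp]]$.

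The twisting provides a positive integer $r_\rho$ for each $\rho\in R$ (section~\ref{sec:AF}). Let $Q=\bigoplus_\rho\frac1{r_\rho}\bN\subset\bQ^R$. There is a homomorphism $P\to Q$ sending $b_\rho$ to the $\rho$-th unit vector and $z_e$ to $t_e/m_e$.

\begin{mainlemma}\label{lem:spaces}
For any family of expanded targets, each $\bC$-point of $\fL$ has a smooth neighborhood $U\to\fL$ with a map $U\to\sA_P$ such that
\begin{enumerate}[label=(\roman*)]
\item $U\to\sA_P$ is smooth;
\item $\fK\times_\fL U\simeq U\times_{\sA_P}\sA_{P^\sat}$;
\item $\fF\times_\fL U\simeq U\times_{\sA_P}\sA_Q$.
\end{enumerate}
\end{mainlemma}

\begin{mainlemma}\label{lem:maps}
For any family of expanded targets:
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is the normalization of $\fL$, and $\psi=\theta\circ\xi$ for a proper map $\xi$ of Deligne--Mumford type with $R\xi_*\cO_\fF=\cO_\fK$;
\item $\theta_*\cO_\fK$ has a filtration, finite on quasi-compact open substacks, whose associated graded sheaf is $\bigoplus_{k\geq0}\iota_{k*}\cG_k$.
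\end{enumerate}
For the standard families, moreover:
\begin{enumerate}[label=(\roman*),resume]
\item $\xi$ is an isomorphism if the twisting choice is minimal;
\item $[\cO_\fL]=\sum_k(-1)^k\iota^\nu_{k*}[\cG_k]$ on every quasi-compact open substack of $\fL$;
\item $\upsilon$ is proper and $R\upsilon_*\cO_{\fK^*}=\cO_\fA$.
\end{enumerate}
\end{mainlemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Define $\Xi$ to be the base change of $\xi$. By \ref{U2}, the virtual structure sheaves of $\AF$, $\Kim$, $\Li_k$ and $\Li_k^\nu$ all arise from the structure sheaves of $\fF$, $\fK$, $\fL_k$ and $\fL_k^\nu$ by one operation, the pullback $g^!h^!$ belonging to $\Li\to\fL$. By \ref{K1} and Lemma~\ref{lem:maps}~(ii),
\[
\Theta_*\Ovir_\Kim=g^!h^![\theta_*\cO_\fK]=\sum_{k\geq0}g^!h^!\iota_{k*}[\cG_k]=\sum_{k\geq0}\iota_{k*}\bigl(\cG_k\otimes\Ovir_{\Li_k}\bigr).
\]
As $\fL$ is reduced, the term with $k=0$ is $\Ovir_\Li$. In the same way, parts (i) and (iii) of the lemma give the assertions about $\Xi$, and part (iv) gives \eqref{eq:inverse}.

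Now take the operation $g^!h^!$ belonging to $\ACGS\to\fA$. Since $\fK^*\to\fK$ is \'etale, \ref{U2} gives $\Ovir_\Kim=g^!h^![\cO_{\fK^*}]$. So $\Upsilon_*\Ovir_\Kim=\Ovir_\ACGS$ by part (v) and \ref{K1}.
\end{proof}

\subsection{Comparison of invariants}

All four spaces map compatibly to the space of ordinary stable maps to $X/V$ and, for each contact marking, to $D$. A \emph{quantum $K$-invariant} is the pushforward to $V$ of $\Ovir_K\otimes\gamma$, where $\gamma$ is a product of perfect complexes pulled back along these maps. This includes evaluation classes and the cotangent lines of the unexpanded stable map, which are the descendants used in \cite{AMW}. Corollary~\ref{cor:main} follows from \eqref{eq:agree} and the projection formula.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}~(i)]
Cut a stable map along a singular divisor. The part on the side of $X$ is a map to a shorter expansion, of some class $\beta'$, with contact orders $m_1,\dots,m_s$. The class $\beta-\beta'$ is effective or zero. Hence $\sum m_i=\beta'\cdot D\leq\beta\cdot D\leq3$, and at most one $m_i$ exceeds $1$. The monoid $P$ is therefore free at every point in the image of $\Li$. By Lemma~\ref{lem:spaces}~(ii), $\theta$ is an isomorphism near that image.
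\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
If $V$ maps to the open point of $\sA$, then $\Li_k$ is empty for $k\geq1$. Otherwise $h$ is the composite $\{0\}\to\bA^1\to\sA$. Then $h^!$ is flat pullback to $\bA^1$ followed by $[F]\mapsto[\operatorname{coker}t]-[\ker t]$, where the coordinate $t$ acts on $F$ by multiplication. For $k\geq1$ this coordinate vanishes on $\fL_k\times_\sA\bA^1$, being a multiple of each $b_\rho$. So $h^![\cO_{\fL_k}]=0$, and every correction term in \eqref{eq:main} is zero.
\end{proof}

\subsection{Comparison of derived structure sheaves}

Let $C\to\fU\times_\sV V$ be the universal coarse curve. Then $K$ is open in the stack of sections of the smooth map $C\times_{\sX\times_\sV V}X\to C$. Forming the derived stack of sections instead \cite[Section~19.1]{Lurie} gives a derived enhancement $\mathbf{R}K$ of $K$. Its relative tangent complex is $R\pi_*f^*T^{\log}_{X/V}$. The next result is not used elsewhere in the paper.

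\begin{proposition}\label{prop:derived}
The maps $\Xi$ and $\Upsilon$ extend to the derived enhancements, and
\[
R\Xi_*\cO_{\mathbf{R}\AF}=\cO_{\mathbf{R}\Kim},\qquad R\Upsilon_*\cO_{\mathbf{R}\Kim}=\cO_{\mathbf{R}\ACGS}.
\]
In particular, $\Xi^*$ and $\Upsilon^*$ are fully faithful on perfect complexes.
\end{proposition}

\begin{proof}
Stacks of sections commute with base change, so $\mathbf{R}\AF$ is the derived fiber product $\mathbf{R}\Kim\times_\fK\fF$. Over $\fK^*$ there is a contraction $\tau:C\to\overline C$ of chains of rational curves, where $C$ and $\overline C$ are pulled back from $\fK$ and $\fA$ \cite[Section~4.3]{AMW}. Composition with $\tau$ defines a map $\mathbf{R}\ACGS\times_\fA\fK^*\to\mathbf{R}\Kim$. It is an isomorphism on truncations by \ref{U2}. It is an isomorphism on tangent complexes because $R\tau_*\cO_C=\cO_{\overline C}$ and $\fK^*\to\fK$ is \'etale. It is therefore an equivalence.

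In characteristic zero, pushforward along a proper map of Deligne--Mumford type commutes with derived base change. So the two equalities follow from Lemma~\ref{lem:maps}~(i) and~(v). The last assertion follows from the projection formula.
\end{proof}

\section{Spaces of maps to the universal target}\label{sec:spaces}

In this section $\sW/B$ is as in Definition~\ref{def:family}, and $\fM$ is the stack of marked prestable curves. The genus and the contact orders $\alpha_i$ of the markings $p_i$ are fixed.

\subsection{Predeformable maps: the space of Li}\label{sec:Li}

An $S$-point of $\fL$ consists of a map $S\to B$, a marked prestable curve $C/S$, and a map $f:C\to\sW$ over $B$ that is \emph{predeformable}. This means the following.
\begin{enumerate}[label=(\alph*)]
\item The preimage of the distinguished divisor is $\sum\alpha_ip_i$.
\item Each point over the double locus is a node. \'Etale locally at such a node, there are coordinates $x,y$ with $xy=z\in\cO_S$ in which
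\[
u=\kappa x^m,\qquad v=\lambda y^m,\qquad \kappa,\lambda\in\cO_C^*,\quad\kappa\lambda\in\cO_S^* .
\]
\end{enumerate}
The stack $\fL$ is algebraic. For the standard families this is part of \ref{U1}. In general, the stack of all maps is algebraic by \cite[Theorem~1.2]{HR}, and predeformability is a locally closed condition by the analysis in \cite[Section~2]{Li1}, which is local on the source and target; see also \cite[Appendix~C]{AF}.

\begin{proof}[Proof of Lemma~\ref{lem:spaces}~(i)]
A map to $\sA_P$ is the same as a collection of generalized divisors $\bb_\rho$ and $\bz_e$, together with isomorphisms
\begin{equation}\label{eq:iso}
\bz_e^{m_e}\simeq\bb^{t_e}\qquad(e\in E).
\end{equation}
Take a scheme $U$, smooth over $\fL$, with a point $\eta$ over the given point. After \'etale localization at $\eta$, the branches $\rho$ of the boundary of $B$ pull back to generalized divisors $\bb_\rho$ on $U$. Likewise, the branches of the boundary of $\fM$ belonging to the nodes $e\in E$ pull back to generalized divisors $\bz_e$. Lemma~\ref{lem:node} supplies the isomorphisms \eqref{eq:iso}. This defines $U\to\sA_P$. Since the curve is proper over $U$, we may shrink $U$ so that all distinguished nodes of its fibers come from $E$, and all boundary branches of $B$ that it meets come from $R$.

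We check smoothness at $\eta$. Let $S\subset S'$ be a square-zero extension of local Artin schemes. Suppose we have a map $S\to U$ centered at $\eta$ and an extension of $S\to\sA_P$ to $S'$. The boundary of $B\times\fM$ is a normal crossings divisor in a smooth stack. So $S\to B\times\fM$ extends to $S'$ in a way that induces the given $\bb_\rho$ and $\bz_e$. Let $C'$ be the resulting curve.

We claim that $f$ has an extension to $C'$, unique up to unique isomorphism, that is predeformable and induces the given isomorphisms \eqref{eq:iso}. In view of the uniqueness, the claim is \'etale local on $C$. Away from the special locus it holds because $\sW\to B$ is \'etale there. At a contact marking, the map to $\sA$ must be the one defined by $\alpha_ip_i$. At a distinguished node it is Lemma~\ref{lem:node}~(ii).

We obtain a map $S'\to\fL$. It lifts to $U$ because $U\to\fL$ is smooth, and the lift induces the given map to $\sA_P$. So $U\to\sA_P$ is smooth at $\eta$, and we shrink $U$ once more.
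\end{proof}

\subsection{Logarithmic maps: the space of Kim}

Over a fine and saturated logarithmic scheme $(S,M_S)$, consider the following data: a logarithmic map $S\to B$, a logarithmic curve $C/S$, and a logarithmic map $f:C\to\sW$ over $B$. We require that only markings lie over the distinguished divisor, with contact orders $\alpha_i$, and that only nodes lie over the double locus. The stack $\fK$ of minimal objects is the underlying stack of the logarithmic stack that represents this moduli problem \cite[Section~3.4]{AMW}.

\begin{proof}[Proof of Lemma~\ref{lem:spaces}~(ii)]
We first examine such a map at a distinguished node. There $M_C$ is generated by units, by $M_S$, and by lifts $\tilde x,\tilde y$ of the coordinates, with $\tilde x\tilde y=\tilde z\in M_S$. The map is given by non-units $\tilde u,\tilde v\in M_C$ with $\tilde u\tilde v=\tilde t\in M_S$.

The generic point of the branch on which $x$ is invertible avoids the double locus. So one of $\tilde u,\tilde v$ is a unit there, and it must be a unit times a positive power of $\tilde x$. The same holds with $y$ in place of $x$. After exchanging $x$ and $y$ if necessary,
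\[
\tilde u=\kappa\tilde x^m,\qquad\tilde v=\lambda\tilde y^{m'} .
\]
Since $\tilde u\tilde v\in M_S$, we have $m=m'$ and $c=\kappa\lambda\in\cO_S^*$. Thus the underlying map is predeformable, which defines $\theta$, and
\begin{equation}\label{eq:logrel}
\tilde t=c\,\tilde z^m\quad\text{in }M_S .
\end{equation}

Conversely, fix $S\to U$ and logarithmic enhancements of $S\to B$ and $S\to\fM$. By Lemma~\ref{lem:node}~(i), the units $\kappa$ and $\lambda$ are determined by $u$ and $v$. So $f$ has at most one logarithmic enhancement near a distinguished node, and it has one exactly when \eqref{eq:logrel} holds. At every other point of $C$ the enhancement exists and is unique.

Let $E'$ be the set of nodes at $\eta$ that are not distinguished. Locally, enhancements of $S\to B$ and $S\to\fM$ amount to lifts to $M_S$ of the local equations $b_\rho$ and $z_e$, for $\rho\in R$ and $e\in E\cup E'$. The conditions \eqref{eq:logrel} are the defining relations of $P$, with the isomorphisms \eqref{eq:iso}. Hence our moduli problem over $U$ is that of logarithmic maps to $U$, where $U$ has the fine logarithmic structure pulled back from $\sA_P\times\sA^{E'}$. On fine and saturated logarithmic schemes it is represented by the saturation of $U$, whose underlying scheme is $U\times_{\sA_P}\sA_{P^\sat}$.
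\end{proof}

\subsection{Twisted maps: the space of Abramovich and Fantechi}\label{sec:AF}

For a standard family, a twisting choice assigns to each singular divisor $\rho$ an integer $r_\rho$. It depends only on the contact orders along $\rho$ and is divisible by each of them. The choice is \emph{minimal} if $r_\rho$ is their least common multiple. The distinguished divisor is treated in the same way. We put $r_e=r_\rho$ for a node $e$ over $\rho$.

For a general family, we fix $r\geq1$ and replace $\fL$ by the open substack on which all nonzero contact orders divide $r$. We twist $B$ and $\sW$ by taking the $r$-th roots of their logarithmic structures, and put $r_\rho=r_e=r$.

In both cases $m_e$ divides $r_e$ and $t_e/r_e\in Q$. A twisting of the target over $S\to U$ is a choice of roots $\bb_\rho^{1/r_\rho}$; for the standard families see \cite[Section~7]{ACFW}. Near the image of $e$, the twisted target has the form
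\[
u'v'=b^{t_e/r_e},\qquad u=(u')^{r_e},\quad v=(v')^{r_e}.
\]
It is a root stack along the distinguished divisor, and it is unchanged away from the special locus.

An object of $\fF$ is a transverse map from a balanced twisted curve to a twisted target, where the curve has stack structure only over the special locus. Transverse means that all contact orders with the special locus equal $1$ in the twisted coordinates. The map $\psi$ passes to the coarse curve and the untwisted target.

\begin{proof}[Proof of Lemma~\ref{lem:spaces}~(iii)]
Fix $S\to U$ and the roots $\bb_\rho^{1/r_\rho}$. We classify the transverse lifts of $f$. Away from the special locus there is nothing to choose. At a contact marking, transversality determines the index of the curve. The curve is then the root stack along the marking, and the map is defined by the tautological root. So there is nothing to choose there either.

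At a node $e$, transversality forces the index to be $d_e=r_e/m_e$. By \cite[Section~1]{Ol}, twisting $C$ with this index is the same as choosing a $d_e$-th root $\bz'_e$ of $\bz_e$. The twisted node is the quotient of a node $x'y'=z'$ by $\mu_{d_e}$, with $x=(x')^{d_e}$ and $y=(y')^{d_e}$.

Apply Lemma~\ref{lem:node} with $m=1$ to the node $x'y'=z'$. Transverse maps from it have no automorphisms. They have the form $(u',v')=(x',c'y')$ and are classified by $c'$, that is, by an isomorphism $\bz'_e\simeq\bb^{t_e/r_e}$. The balanced action of $\mu_{d_e}$ fixes $c'$, so each such map descends uniquely to the twisted node. The induced untwisted map is $(u,v)=(x^{m_e},(c')^{r_e}y^{m_e})$. It is isomorphic to $f$, and then uniquely so, exactly when the $r_e$-th power of $\bz'_e\simeq\bb^{t_e/r_e}$ is \eqref{eq:iso}.

We may now eliminate $\bz_e'$. A lift of $S\to U$ to $\fF$ consists of the roots $\bb_\rho^{1/r_\rho}$ and of isomorphisms $\bz_e\simeq\bb^{t_e/m_e}$ whose $m_e$-th powers are \eqref{eq:iso}. This is precisely a lift of $S\to\sA_P$ to $\sA_Q$.
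\end{proof}

\section{Maps between the universal spaces}\label{sec:maps}

We begin with the structure of $P$. Each element of $P^\gp$ has a unique normal form
\[
\mu=\sum_ea_ez_e+\sum_\rho\ell_\rho b_\rho,\qquad 0\leq a_e<m_e,\quad\ell_\rho\in\bZ .
\]
The relations bring each element of $P$ to such a form with all $\ell_\rho\geq0$. Hence $P$ embeds in $P^\gp$, with image the set where all $\ell_\rho\geq0$. In particular
\[
\bC[P]=\bC[b_\rho,z_e]/(z_e^{m_e}-b^{t_e})
\]
is a subring of $\bC[P^\gp]=\bC[P][b_\rho^{-1}]$, and so it is reduced. Define
\[
w_\rho(\mu)=\ell_\rho+\sum_e\frac{a_et_{e\rho}}{m_e}.
\]
The homomorphism $w:P^\gp\to\bQ^R$ extends $P\to Q$. It is injective on the subgroup spanned by the $b_\rho$, which has finite index. It follows that $\ker w$ is finite and that
\begin{equation}\label{eq:sat}
P^\sat=\{\mu\in P^\gp: w_\rho(\mu)\geq0\text{ for all }\rho\}.
\end{equation}
Put $\overline P=w(P^\sat)$, a toric monoid. Splitting off the torsion of $P^\gp$ gives $P^\sat\simeq\ker w\times\overline P$. Therefore $\bC[P^\sat]$ is the normalization of $\bC[P]$, and $\sA_{P^\sat}\simeq\sA_{\overline P}$.

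\subsection{Twisted maps to logarithmic maps: the morphism $\Xi$}

\begin{proof}[Proof of Lemma~\ref{lem:maps}~(i) and (iii)]
Normalization commutes with smooth base change, so Lemma~\ref{lem:spaces} shows that $\theta$ is the normalization of $\fL$. It also shows that $\fF$ is smooth and that $\psi$ is birational. Hence $\psi$ has a unique factorization $\theta\circ\xi$. By uniqueness, $\xi$ is given in charts by $\sA_Q\to\sA_{\overline P}$.

Let $H$ be the finite group dual to $Q^\gp/\overline P^\gp$. The base change of $\sA_Q\to\sA_{\overline P}$ to $\Spec\bC[\overline P]$ is
\[
[\Spec\bC[Q]/H]\to\Spec\bC[\overline P].
\]
By \eqref{eq:sat} we have $\overline P=Q\cap\overline P^\gp$, so $\bC[Q]^H=\bC[\overline P]$ and this is the map to the coarse moduli space. Thus $\xi$ is proper, is of Deligne--Mumford type, and satisfies $R\xi_*\cO=\cO$.

For a standard family, $w(P^\gp)$ is the direct sum over $\rho$ of the subgroups of $\bQ$ generated by $1$ and the numbers $1/m_e$, for $e$ over $\rho$. If the twisting is minimal, this sum is $Q^\gp$. Then $\overline P=Q$ and $\xi$ is an isomorphism.
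\end{proof}

\subsection{Logarithmic maps to predeformable maps: the morphism $\Theta$}

\begin{proof}[Proof of Lemma~\ref{lem:maps}~(ii)]
We construct the filtration on $\bC[P^\sat]$ and then show that it does not depend on the chart.

\emph{The strata.} For $I\subset R$, let $P_I\subset P$ be generated by the $b_\rho$ with $\rho\notin I$ and the $z_e$ with $e\notin E_I$. It is a monoid of the same kind as $P$, and
\[
\bC[P]/(b_\rho,z_e:\rho\in I,\ e\in E_I)=\bC[P_I].
\]
This ring is reduced, and the $z_e$ with $e\in E_I$ are nilpotent modulo the $b_\rho$ with $\rho\in I$. So $\fL_k$ is given in the chart by the disjoint union of the schemes $\Spec\bC[P_I]$ with $|I|=k$. In particular, the nodes in $E_I$ persist along $\fL_k$.

\emph{The filtration.} For $\mu\in P^\sat$ in normal form, put
\[
I(\mu)=\{\rho:\ell_\rho<0\},\qquad\|\mu\|=\sum_{\rho\in I(\mu)}w_\rho(\mu).
\]
For $k\geq0$ and $c\in\bQ_{\geq0}$, let $F_k^{\geq c}\subset\bC[P^\sat]$ be spanned by the $\mu$ with $|I(\mu)|<k$, together with those having $|I(\mu)|=k$ and $\|\mu\|\geq c$. Define $F_k^{>c}$ in the same way. Adding a generator of $P$ to $\mu$ and returning to normal form decreases no $\ell_\rho$ and no $w_\rho$. So either $I(\mu)$ shrinks, or it is unchanged and $\|\mu\|$ does not decrease. Hence these subspaces are $\bC[P]$-submodules, and they form a chain.

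Let $H_I$ be the finite set of elements
\[
\sum_{e\in E_I}a_ez_e-\sum_{\rho\in I}n_\rho b_\rho
\]
with $(a,n)$ in the range specified in \eqref{eq:Ggen}. If $\ell_\rho\geq0$, then $w_\rho(\mu)\geq0$ automatically. So \eqref{eq:sat} shows that the $\mu\in P^\sat$ with $I(\mu)=I$ are exactly the sums $\mu_0+\mu_1$ with $\mu_0\in H_I$ and $\mu_1\in P_I$. This decomposition is unique, and $\|\mu\|=\|\mu_0\|$. In particular the chain is finite.

Adding $b_\rho$ with $\rho\in I$, or $z_e$ with $e\in E_I$, either shrinks $I(\mu)$ or strictly increases $\|\mu\|$. These generators therefore kill the class of $\mu$ in the associated graded module. We conclude that, as $\bC[P]$-modules,
\begin{equation}\label{eq:gr}
\bigoplus_cF_k^{\geq c}/F_k^{>c}=\bigoplus_{|I|=k}\ \bigoplus_{\mu_0\in H_I}\bC[P_I]\cdot\mu_0 .
\end{equation}

\emph{Independence of the chart.} Replace $U$ by $U\times_{\sA_P}\Spec\bC[P]$, which is smooth over both $\fL$ and $\Spec\bC[P]$. Then $\theta_*\cO_\fK|_U$ is the submodule of $\cO_U[b_\rho^{-1}]$ generated by the monomials $z^ab^\ell$ in $P^\sat$. By flatness, the filtration and \eqref{eq:gr} pull back to $U$.

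At a point of $U$, let $R'\subset R$ and $E'\subset E$ index the coordinates that vanish there. These are the boundary branches and the distinguished nodes of that point. If $e\notin E'$, then $t_{e\rho}=0$ for every $\rho\in R'$. So deleting the invertible factors from a monomial in normal form preserves $\ell_\rho$ and $w_\rho$ for $\rho\in R'$. It keeps the monomial in $P^\sat$ and replaces $I(\mu)$ by $I(\mu)\cap R'$. It follows that the stalk of $F_k^{\geq c}$ is generated by those monomials in the vanishing coordinates that satisfy the defining inequalities for the data $(R',E')$.

The vanishing coordinates are local equations of branches of the boundaries of $B$ and of $\fM$. They are therefore intrinsic up to units, and so is each monomial in them. Hence the filtrations glue over $\fL$. Along the stratum indexed by $I$, the coordinates $b_\rho$ and $z_e$, for $\rho\in I$ and $e\in E_I$, give frames of the conormal lines $\bL_\rho$ and $\bL_e$. When the coordinates are multiplied by units, the generator $z^ab^{-n}$ in \eqref{eq:gr} transforms as a frame of $\bigotimes\bL_e^{a_e}\otimes\bigotimes\bL_\rho^{-n_\rho}$. Thus the modules \eqref{eq:gr} glue to $\iota_{k*}\cG_k$.
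\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maps}~(iv)]
The stack $\fL_k$ has the charts $\Spec\bC[P_I]$, so the preceding proof applies to its normalization. The resulting graded pieces live on the stacks that parameterize a point of $\fL_k$ together with $j$ further singular divisors. For a standard family, the singular divisors of an expansion are totally ordered. So this stack is a disjoint union of $\binom{k+j}{k}$ copies of $\fL_{k+j}$. On each copy the bundle that appears is the tensor product of the $\cG_\rho$ for the $j$ new divisors, and its product with $\cG_k$ is $\cG_{k+j}$. Hence
\[
\iota^\nu_{k*}[\cG_k]=\sum_{j\geq0}\binom{k+j}{k}(\iota_{k+j})_*[\cG_{k+j}].
\]
In the alternating sum over $k$, the class $\iota_{n*}[\cG_n]$ has coefficient $\sum_k(-1)^k\binom nk$. This is $1$ for $n=0$ and is $0$ otherwise.
\end{proof}

\subsection{Expanded maps to unexpanded maps: the morphism $\Upsilon$}

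We deduce the properness of $\upsilon$ from that of $\Upsilon$, by covering $\fA$ with spaces of stable maps to auxiliary targets.

\begin{lemma}\label{lem:cover}
For each $\bC$-point of $\fA$, there is a projective smooth pair or acceptable degeneration $Y/V'$ and an open substack of $\ACGS(Y/V')$ that is smooth over $\fA$ and has the given point in its image.
\end{lemma}

\begin{proof}
The point provides a curve $C$ and a line bundle $L$ on $C$. For pairs it also provides a section of $L$. For degenerations, after lifting its image in $\sV=\sA$ to $\bA^1$, it provides sections of $L$ and of $L^{-1}$.

Write $L=L_1\otimes L_2^{-1}$, with each $L_i$ very ample and $H^1(C,L_i)=0$. These bundles embed $C$ in a product $\Pi=\bP^{N_1}\times\bP^{N_2}$, and $N=\cO(1,-1)$ restricts to $L$.

For pairs, let $Y=\bP(N\oplus\cO)$, with the zero section as divisor, and let $Y^\circ\subset Y$ be the total space of $N$. For degenerations, let $Y\to V'=\bA^1$ be the deformation of $\bP(N\oplus\cO)$ to the normal cone of the zero section. It contains the total space $Y^\circ$ of $N\oplus N^{-1}$ as an open subset, mapping to $\bA^1$ by multiplication.

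In both cases our sections lift the embedding to a map $f:C\to Y^\circ$ that induces the given map to $\sX$. Since $Y\to\sX$ is strict, $f$ underlies a basic logarithmic map over the given point of $\fA$. It is stable because $f$ is an embedding.

The restriction of $T^{\log}_{Y/V'}$ to $Y^\circ$ is the pullback of the Atiyah bundle of $N$. By the Euler sequences, that bundle is a quotient of $\cO(1,0)^{\oplus N_1+1}\oplus\cO(0,1)^{\oplus N_2+1}$. Therefore $H^1(C,f^*T^{\log}_{Y/V'})=0$. By \ref{U1}, the map $\ACGS(Y/V')\to\fA\times_\sV V'$ is smooth near $f$. Finally, $V'\to\sV$ is smooth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maps}~(v)]
By \ref{U2}, the base change of $\upsilon$ to $\ACGS(Y/V')$ is the map $\Kim(Y/V')\to\ACGS(Y/V')$. This is proper, because both stacks are proper over $V'$ when the discrete data are fixed. Properness is smooth local on the target, so Lemma~\ref{lem:cover} shows that $\upsilon$ is proper. By \ref{U2} and \ref{U3}, it is a birational map of Deligne--Mumford type between logarithmically smooth stacks. Now apply \ref{K2}.
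\end{proof}

\section{Conics with fourfold contact to a conic}\label{sec:example}

We prove Theorem~\ref{thm:pairs}~(ii). Let $X=\bP^2$ and let $D$ be a smooth conic. Call the contact marking $p_1$ and the other marking $p_2$. Represent the class of a point by some $q\notin D$.

\subsection{Reduction to curves}

The group $G=\mathrm{PGL}_2$ acts on $X=\operatorname{Sym}^2\bP^1$ with orbits $D$ and $X\setminus D$. Its Lie algebra generates $T_X(-\log D)$. Indeed, in the chart of quadratic polynomials $(x-s)^2-\delta$, where $D$ is given by $\delta=0$, translation and scaling give the vector fields $\partial_s$ and $s\partial_s+2\delta\partial_\delta$.

It follows that $H^1(C,f^*T_X(-\log D))=0$ for every map of genus $0$. So the maps $g$ in \ref{U1} are smooth and unobstructed, and all virtual structure sheaves are structure sheaves. The stack $\Kim$ is smooth of dimension $3$, and totally nondegenerate maps are dense in it. The stack $\Li_k$ is reduced of pure dimension $3-k$, or is empty.

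The map $\ev$ is $G$-equivariant, so over $X\setminus D$ it is an \'etale locally trivial fibration on each of these stacks. Let $Z\subset\Kim$ and $Z_k\subset\Li_k$ be the fibers over $q$. Then $Z$ is a smooth proper Deligne--Mumford curve in which totally nondegenerate maps are dense. The stack $Z_1$ is reduced of dimension zero, and $Z_k$ is empty for $k\geq2$. The invariants of $\Kim$ and $\Li$ are $\chi(Z,\cO)$ and $\chi(Z_0,\cO)$, and \eqref{eq:main} gives
\begin{equation}\label{eq:ex}
\chi(Z,\cO)=\chi(Z_0,\cO)+\chi(Z_1,\cG_1).
\end{equation}

\subsection{The logarithmic invariant}

For $p\in D$, let $T_p$ be the tangent line at $p$. Exactly two of these lines pass through $q$. A totally nondegenerate point of $Z$ is a map $f:\bP^1\to X$ of degree $2$ with $f^*D=4p_1$ and $f(p_2)=q$. Put $p=f(p_1)$. There are two kinds of such maps.

If $f$ is an embedding, its image lies in the pencil spanned by $D$ and $2T_p$, whose only singular member is $2T_p$. The member through $q$ is smooth exactly when $q\notin T_p$. These maps are parameterized by the complement of two points in $D$.

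Otherwise $f$ is a double cover of $T_p$ branched at $p$, and $q\in T_p$. There are two choices of $p$. For each of them, the marked map is determined up to isomorphism by its second branch point, which varies in $T_p\setminus\{p\}$.

So $Z$ has three irreducible components, each with rational coarse space. They are disjoint because $Z$ is smooth. Hence $\chi(Z,\cO)=3$. By Corollary~\ref{cor:main}, this is also the invariant of $\AF$ and of $\ACGS$.

\subsection{The correction}

Consider a point of $Z_1$ at which $\cG_1\neq0$. As $Z_2$ is empty, its target consists of $X$ and a single ruled surface over $D$. The contact orders along the singular divisor have sum at most $4$, and two of them exceed $1$. They are therefore $(2,2)$. By \eqref{eq:G}, the bundle $\cG_1$ has rank one at this point.

The part of the curve in $X$ has degree $2$, so the part in the ruled surface maps into fibers. Each connected component of the latter part meets the singular divisor. It therefore meets the distinguished divisor too, and so contains $p_1$. Thus this part is connected and lies over a single point $p\in D$.

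Since the genus is $0$, the part in $X$ has two connected components. Each has one contact of order $2$ at $p$, so each maps with degree one onto $T_p$. There are no contracted components, because a maximal contracted subcurve would be attached at one node and would carry at most one marking. The marking $p_2$ lies on one of the two lines, so $q\in T_p$. This leaves two choices of $p$.

The remaining component covers a fiber of the ruled surface, with ramification $(2,2)$ at one end and $(4)$ at the other. Up to automorphisms of the source and scaling of the target, it is the map $x\mapsto(x^2-1)^2$. The involution $x\mapsto-x$ exchanges the two nodes, so each choice of $p$ gives a single isomorphism class. It has no nontrivial automorphisms, because $p_2$ distinguishes the two lines.

Thus $\chi(Z_1,\cG_1)=2$, and \eqref{eq:ex} gives $\chi(Z_0,\cO)=1$. This proves Theorem~\ref{thm:pairs}~(ii). \qed

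\medskip
Geometrically, $Z_0$ is obtained from the three rational curves of $Z$ by forming two nodes, each with local equation $z_1^2=z_2^2$.

\appendix

\section{Predeformable maps from a node}

The following lemma is a version, for the universal target, of a standard computation; compare \cite[Section~3]{Mo} and \cite[Section~2]{Li1}.

Let $A$ be a strictly henselian noetherian local $\bC$-algebra, and let $z$ and $t$ lie in its maximal ideal. Let $O$ be the strict henselization of $A[x,y]/(xy-z)$ at the node of the closed fiber. An $A$-morphism $\Spec O\to\Spec A\times_{t,\sA}\sA^2$ is a pair $(u,v)$ of elements of $O$ with $uv=t$. Isomorphisms are given by $(u,v)\mapsto(\epsilon u,\epsilon^{-1}v)$ for $\epsilon\in O^*$.

\begin{lemma}\label{lem:node}
Fix $m\geq1$, and consider the morphisms of the form $(u,v)=(\kappa x^m,\lambda y^m)$, with $\kappa,\lambda\in O^*$ and $\kappa\lambda\in A$.
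\begin{enumerate}[label=(\roman*)]
\item The units $\kappa$ and $\lambda$ are determined by $u$ and $v$.
\item The rule $(u,v)\mapsto c=\kappa\lambda$ is an equivalence from the groupoid of these morphisms to the set $\{c\in A^*:t=cz^m\}$.
\item Let $\bz$ be the generalized divisor of the node, pulled back from $\fM$. The isomorphism $\bz^m\simeq(A,t)$ defined by $c$ does not depend on the coordinates $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), taking ratios reduces us to the case $\kappa x^m=x^m$ and $\lambda y^m=y^m$. Each element of the completion of $O$ has a unique expansion
\[
\gamma=\sum_{i\geq0}\gamma_ix^i+\sum_{j\geq1}\gamma'_jy^j,\qquad\gamma_i,\gamma'_j\in\widehat A .
\]
The coefficient of $x^{m+i}$ in $\gamma x^m$ is $\gamma_i$. Taking $\gamma=\kappa-1$ gives $\kappa\in1+y\widehat A[[y]]$. Symmetrically, $\lambda\in1+x\widehat A[[x]]$. Then $\kappa=(\kappa\lambda)\lambda^{-1}$ lies in $\widehat A[[x]]$ as well, so $\kappa=1$. In the same way $\lambda=1$.

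For (ii), note that $c$ is well defined by (i), is preserved by isomorphisms, and satisfies $t=cz^m$. Each object is isomorphic to $(x^m,cy^m)$, and every $c$ with $t=cz^m$ occurs. If $\epsilon$ is an automorphism, then $\epsilon=1$ by (i).

For (iii), any other coordinates whose product lies in $A$ have, up to order, the form $(\kappa_0x,\lambda_0y)$ with $\kappa_0\lambda_0\in A^*$. The unit $\kappa_0\lambda_0$ is the transition function of $\bz$. These are the facts on which the canonical logarithmic structure of a nodal curve rests \cite[Section~3]{Mo}, \cite{Kato}. The change of coordinates divides $c$ by $(\kappa_0\lambda_0)^m$, as required.
\end{proof}

\end{document}
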